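# The sharp pole-free sectors of the second Painlevé hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every member of the second Painlevé hierarchy and all values of its parameters, we determine exactly which sectors of opening greater than $2n\pi/(2n+1)$ carry a solution without poles near infinity. No growth or asymptotic behaviour is assumed. This classifies the tritronquée solutions, and it sharpens and partly corrects a theorem of Joshi and Mazzocco. The largest opening is governed by one zero of a partial sum of the binomial series. For large $n$ it exceeds the opening given by the local theory of irregular singular points.

## 1. Introduction

Define the Lenard polynomials by
$$L_0=\tfrac12,\qquad L_{j+1}'=L_j'''+4UL_j'+2U'L_j,\qquad L_{j+1}[0]=0.$$
Fix $n\ge1$ and $\alpha,t_1,\dots,t_{n-1}\in\mathbb C$, and put $t_n=1$ and $N=2n+1$. We study
$$(\partial_x+2V)\sum_{j=1}^n t_jL_j[V'-V^2]=xV+\alpha. \tag{1}$$
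Sectors lie on the Riemann surface of $\log x$. A solution is *pole-free* in an open sector if it is holomorphic for large $|x|$ in every closed subsector.

### Previous results

Joshi and Mazzocco [JM] treat $t_1=\dots=t_{n-1}=0$. They construct solutions with $V\sim-\alpha/x$ or $V\sim\mathrm{const}\cdot x^{1/2n}$ in sectors of opening $2n\pi/N$. They also assert that there are unique such solutions pole-free in sectors of opening $4n\pi/N$. Corollary 2 shows that this assertion fails in general. Their conjecture that all solutions are meromorphic was proved in [DSS].

The summability theory of Ramis–Sibuya and Braaksma [RS, Br] gives solutions in sectors determined by the eigenvalues of the linearised equation (see §2). It does not decide whether these sectors are maximal.

The case $n=1$ is well understood [Bo, IK, K, FIKN, St]; see [ALM] for a recent treatment of all six classical equations. For higher $n$, Riemann–Hilbert methods have been applied to particular solutions, for example in [CIK].

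For the first Painlevé hierarchy, tronquée solutions were constructed in [DZ]. Grava, Kapaev and Klein [GKK] found the tritronquée solutions of its fourth-order member and their Stokes phenomenon. Instanton actions and Stokes data of that hierarchy are studied by formal and numerical methods in [GS, KRSST].

I know of no earlier determination of the maximal pole-free sectors of (1) for $n\ge2$.

### Results

Let $c_j=4^{-j}\binom{2j}{j}$. We distinguish two types of behaviour, each with its own function $v(x)$:

- **type $0$:** $V=o(v)$, where $x=(2v)^{2n}$;
- **type $\infty$:** $V\sim v$, where $x=c_n(-4v^2)^n$. Here the branch of $v$ is part of the type.

In both cases put
$$z=\frac{2n}{N}\,xv,\qquad \varphi=\arg z,$$
so that $dz=v\,dx$. We describe a sector by its interval $I$ of values of $\varphi$. Its opening in the $x$-plane is $2n|I|/N$.

The polynomial $q(u)=\sum_{j<n}c_ju^j$ has $r=\lfloor (n-1)/2\rfloor$ zeros in the upper half-plane, and their arguments are distinct (§3). Number them $u_1,\dots,u_r$ by increasing argument, and set
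$$\kappa_j=(1-1/u_j)^{1/2},\qquad \theta_j=\arg\kappa_j\in(0,\pi/4),\qquad \vartheta_j=\min(\theta_1,\dots,\theta_j).$$
Define
$$\Sigma_0=\begin{cases}\frac\pi n\mathbb Z,&\alpha\notin\mathbb Z,\\ \emptyset,&\alpha\in\mathbb Z,\end{cases}
\qquad\quad
\Sigma_\infty=\big(\{\pm\vartheta_1,\dots,\pm\vartheta_r\}+\pi\mathbb Z\big)\cup\Sigma',$$
where
$$\Sigma'=\begin{cases}\pi+2\pi\mathbb Z,& n\text{ odd},\ \alpha\in\{\frac12,\frac32,\dots\},\\ 2\pi\mathbb Z,& n\text{ odd},\ \alpha\in\{-\frac12,-\frac32,\dots\},\\ \pi\mathbb Z,&\text{otherwise.}\end{cases}$$

**Theorem 1.**

(a) *A solution of (1) that is pole-free in a sector, however narrow, is of type $0$ or $\infty$ there. In closed subsectors it is asymptotic to the unique formal solution of that type in powers of $1/v$.*

(b) *Fix a type, and let $\Sigma$ be the corresponding set $\Sigma_0$ or $\Sigma_\infty$. Let $I=(\varphi_1,\varphi_2)$ have length greater than $\pi$. A solution of this type that is pole-free on $I$ exists **if and only if***
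$$I^\circ:=\left(\varphi_1+\tfrac\pi2,\ \varphi_2-\tfrac\pi2\right)\quad\text{is disjoint from }\Sigma .$$
*When it exists, it is unique.*

Thus each gap $(\varphi_-,\varphi_+)$ of $\Sigma$ gives one *tritronquée* solution, whose maximal pole-free interval is exactly $(\varphi_--\frac\pi2,\varphi_++\frac\pi2)$. Adjacent gaps give different solutions that share an interval of length $\pi$. So the threshold for uniqueness is also sharp.

**Corollary 2.** *Let $n\ge2$. Put $\theta_1=0$ if $n=2$, and let*
$$\Omega_n=\frac{4n(\pi-\theta_1)}{2n+1}.$$

(i) *If $\alpha\notin\mathbb Z$, the maximal sectors of the tritronquée solutions of type $0$ are*
$$|\arg x-(2j+1)\pi/N|<(n+1)\pi/N,\qquad j\in\mathbb Z.$$
*If $\alpha\in\mathbb Z$, every solution of type $0$ in a sector of opening greater than $2n\pi/N$ is rational.*

(ii) *Every non-rational meromorphic solution has infinitely many poles in every sector of opening greater than $\Omega_n$. For all values of the parameters, some non-rational solution is pole-free in a sector of opening $\Omega_n$. In particular, non-rational solutions attain the opening $4n\pi/N$ only for $n=2$ and type $\infty$.*

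(iii) *We have $\Omega_2=\frac{8\pi}5$, $\Omega_3=\frac{12\pi}7-\frac67\arctan\frac1{\sqrt5}$, and*
$$\lim_{n\to\infty}\Omega_n=\pi+2\arg\omega_1\approx284.7^\circ,$$
*where $\omega_1\approx1.4506+1.8809\,i$ is the first zero of $\operatorname{erf}$ in the open first quadrant.*

(iv) *For all large $n$ we have $\theta_2>\theta_1$. The directions $\pm\theta_2+\pi\mathbb Z$ are then singular for the linearised equation, but the Borel sums on their two sides coincide. Hence $\Omega_n$ is strictly larger than the opening given by the local theory.*

For $n\ge2$, the new statements are part (a), the necessity in (b), and the sufficiency in (b) across singular directions of the local theory for type $\infty$. Theorem 8 gives the analogous classification for the first Painlevé hierarchy.

Existence is proved by a Riemann–Hilbert construction with an Airy parametrix, in the manner of [FIKN, GKK]. Necessity is proved by following the decaying solutions of the Lax pair along paths in the spectral plane. The principle that nonlinear Stokes phenomena correspond to trajectories joining turning points of the Lax pair is due to Kawai and Takei; see [KKNT] for hierarchies. Here we find all the relevant trajectories, for every $n$.

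## 2. Local theory

Put
$$U=V'-V^2,\qquad R=\sum_{j=1}^n t_jL_j[U]-\frac x2,\qquad \nu=\alpha-\frac12.$$
Then (1) reads
$$R'+2VR=\nu. \tag{2}$$

We use the following standard facts.

- $L_j$ is homogeneous of weight $2j$ when $U$ has weight $2$ and $\partial$ has weight $1$. For constant $U$ it equals $\frac12c_j(4U)^j$.
- The series $g=2\sum_{j\ge0}L_j(4\lambda)^{-j}$ is the unique series $1+O(1/\lambda)$ satisfying the Gelfand–Dickey identity
$$g'^2-2gg''+4(\lambda-U)g^2=4\lambda. \tag{3}$$
- There is a factorisation
$$\partial^3+4U\partial+2U'=(\partial-2V)\,\partial\,(\partial+2V). \tag{4}$$

By (4), the polynomials $K_j=(\partial+2V)L_j$ satisfy $K_0=V$ and $K_{j+1}=K_j''-4V\partial^{-1}(VK_j')$. They are therefore odd in $V$, and (1) has the symmetry
$$(V,\alpha,v,\varphi)\mapsto(-V,-\alpha,-v,\varphi+\pi). \tag{5}$$

We also use **Perron's theorem** [H, Ch. X]. Suppose $dy/d\rho=(M+o(1))y$ as $\rho\to+\infty$, with $M$ constant. Then for each nonzero solution, $\lim\rho^{-1}\log|y|$ exists and is the real part of an eigenvalue of $M$. If no eigenvalue has zero real part, the dimension of the space of decaying solutions is the number of eigenvalues with negative real part.

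**Lemma 3.** *A solution that is pole-free in a sector is of type $0$ or $\infty$ there.*

*Proof.* We use Zalcman's rescaling; compare [St]. Suppose $|V(x_j)|/|x_j|^{1/2n}\to\infty$ along a sequence $x_j\to\infty$ in a closed subsector. Let $y_j$ maximise $(1-|x-x_j|)|V(x)|$ on the disc $|x-x_j|\le1$. Put $M_j=|V(y_j)|$ and $d_j=1-|y_j-x_j|$, so that $M_j\ge d_jM_j\ge|V(x_j)|$.

The functions $f_j(\xi)=V(y_j+\xi/M_j)/M_j$ satisfy $|f_j(0)|=1$ and $|f_j|\le2$ on $|\xi|\le d_jM_j/2$. By the theorems of Montel and Liouville, a subsequence converges to a constant $f$ with $|f|=1$. Dividing (1) by $M_j^N$ and passing to the limit gives $c_n(-4)^nf^N=0$, a contradiction.

Hence $V=O(|x|^{1/2n})$ in closed subsectors, and Cauchy's estimates give $V^{(j)}=O(|x|^{1/2n-j})$. Now (1) yields
$$c_n(-4)^nV^N-xV=o(|x|^{N/2n}).$$
So $V/x^{1/2n}$ approaches the finite set of roots of $c_n(-4)^nf^N=f$. By connectedness it converges to one of them. ∎

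From now on, $\varepsilon=0$ for type $0$ and $\varepsilon=1$ for type $\infty$. Put
$$s=1-\kappa^2,\qquad p(s)=s^{n-1}q(1/s)=\sum_{j<n}c_js^{n-1-j}.$$

Write $V=vf$ and $y=(f,\partial_zf,\dots,\partial_z^{2n-1}f)$. Since $z$ is a constant multiple of $v^N$, equation (1) becomes
$$dy/dz=\mathcal F(1/v,y),$$
where $\mathcal F$ is polynomial and $\mathcal F(0,y_0)=0$ at $y_0=(\varepsilon,0,\dots,0)$. The Jacobian $M=\partial_y\mathcal F(0,y_0)$ has eigenvalues $\mu=2\kappa$, where
$$\kappa^{2n}=1\quad(\text{type }0),\qquad\quad s\,p(s)=0\quad(\text{type }\infty). \tag{6}$$
For type $\infty$, linearise the Lenard recursion at $U=-1$ on perturbations $e^{\mu z}$. This gives $\delta L_{j+1}=(\mu^2-4)\delta L_j+2L_j\delta U$, hence $\delta L_n=(-4)^{n-1}p(s)\delta U$. The remaining factor in (6) is $(\mu+2)(\mu-2)=-4s$.

In both cases $M$ is invertible. We can therefore apply the following theorem [RS, Br].

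> **Local existence.** There is a unique formal solution $y_0+O(1/v)$ in powers of $1/v$. Suppose that no $\mu e^{i\varphi}$ is real and negative for $\varphi\in(\varphi_-,\varphi_+)$. Then the Borel sum of the formal solution is a holomorphic solution, with that expansion, on $(\varphi_--\frac\pi2,\varphi_++\frac\pi2)$.

**Proof of Theorem 1(a) and of uniqueness.** Take two solutions of the same type on $I$. The difference $d$ of their vectors $y$ tends to $0$ and satisfies $\partial_zd=(M+o(1))d$. By Perron's theorem, $d$ decays exponentially along every half-line whose direction lies in $I$ and outside a certain discrete set.

By the Phragmén–Lindelöf principle, $d$ is smaller than every power of $z$ in closed subsectors. Every direction is covered by some Borel sum, so Lemma 3 now gives (a).

If $|I|>\pi$, then $d$ is bounded and holomorphic in a closed half-plane and decays exponentially along its boundary. A nonzero bounded holomorphic function in a half-plane has a convergent logarithmic integral on the boundary. Hence $d=0$. ∎

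**Existence for type $0$.** If $\alpha\notin\mathbb Z$, this follows from local existence and (6).

For $\alpha=0$ take $V=0$. If $\nu\ne0$, then (2) shows that $V-\nu/R$ has the same $U$ as $V$ and solves (1) with $\alpha$ replaced by $1-\alpha$. Together with (5), this produces a rational solution for every $\alpha\in\mathbb Z$. A rational solution is pole-free in every sector and cannot be of type $\infty$, so it is of type $0$. ∎

## 3. The phase polynomial and its trajectories

Define an odd polynomial $P$ of degree $N$ by
$$P(\kappa)=\frac{N\kappa-\kappa^N}{2n}\quad(\text{type }0),\qquad\quad P(\kappa)=\kappa\Big(1-\frac{s\,p(s)}{2nc_n}\Big)\quad(\text{type }\infty).$$
For type $\infty$, the relation $2jc_j=(2j-1)c_{j-1}$ gives
$$P'(\kappa)=\frac{N}{2nc_n}\,\kappa^2p(s). \tag{7}$$
In both cases
$$N\kappa\,(P-\kappa)=(\kappa^2-\varepsilon)P'. \tag{8}$$
Thus **every critical point of $P$ is a fixed point**. In particular, all zeros of $P$ other than $0$ are simple.

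At the origin $P$ vanishes to order $1+2\varepsilon$, with positive coefficient. For $\theta\in\mathbb R$, let $\gamma_\theta$ be the lift under $P$ of the ray $\rho e^{i\theta}$, $\rho\ge0$, that leaves $0$ in the direction $\theta/(1+2\varepsilon)$. We continue it until it meets a critical point. If it does, we call it *blocked*. Otherwise it tends to infinity.

For type $0$ and $\theta\in\frac\pi n\mathbb Z$, the curve $\gamma_\theta$ is the segment $[0,e^{i\theta}]$ and is blocked.

For the rest of this section consider type $\infty$. The identity $2(1-u)q'-q=-2nc_nu^{n-1}$ gives
$$(1-u)^{1/2}q(u)=1-\Phi(u),\qquad \Phi(u)=nc_n\int_0^u\tau^{n-1}(1-\tau)^{-1/2}\,d\tau. \tag{9}$$
So the zeros of $q$ are simple. There is no real zero for odd $n$, and there is exactly one, which is negative, for even $n$. The $c_j$ decrease strictly, so all zeros satisfy $|u|>1$ by the Eneström–Kakeya theorem. Hence $0<\theta_j<\pi/4$.

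The critical points of $P$ in the open first quadrant $Q$ are $\kappa_1,\dots,\kappa_r$. On $\partial Q$ there is only $0$ and, for even $n$, one real point $\kappa_*>1$.

**Proposition 4.** *The numbers $\arg u_j$ are distinct. Modulo $3\pi$, the curve $\gamma_\theta$ is blocked exactly when $\theta\equiv\pm\vartheta_j$ for some $j$, or when $n$ is even and $\theta\equiv0$. It passes through $1$ or $-1$ exactly when $\theta\equiv0$.*

*Proof.* Since $\gamma_{-\theta}=\overline{\gamma_\theta}$ and $\gamma_{\theta+3\pi}=-\gamma_\theta$, we may take $0\le\theta\le3\pi/2$. The curve $\gamma_{3\pi/2}$ is the positive imaginary axis. The curve $\gamma_0$ follows the real axis through $1$, and is blocked exactly when $n$ is even.

Let $0<\theta<3\pi/2$. If $\gamma_\theta$ met an axis at a noncritical point, local injectivity of $P$ would make it follow that axis all the way back to $0$. It also cannot end at $\kappa_*$, where $P>0$. So it stays in $Q$.

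*Step 1: barriers.* On $Q$ put $a(\kappa)=\arg(1/s)\in(0,\pi)$. Note that $a\to0$ as $\kappa\to0$. The level curve $C_j=\{a=\arg u_j\}$ is parametrised by
$$\kappa(\tau)^2=1-\tau/u_j,\qquad\tau>0.$$
It starts at $1$ and passes through $\kappa_j$ at $\tau=1$. Call the part $0<\tau<1$ its *inner arc*.

By (8), $\tau\,dP/d\tau=\frac N2(P-\kappa)$ along $C_j$, and $P-\kappa$ vanishes at $\tau=1$. Solving this linear equation gives
$$\frac{P(\kappa(\tau))}{\kappa(\tau)}-1=\int_\tau^1\Big(\frac\tau\xi\Big)^{N/2}\frac{-1/u_j}{2\kappa(\xi)\kappa(\tau)}\,d\xi .$$
On $C_j$ we have $0<2\arg\kappa<\arg(-1/u_j)<\pi$. The integrand therefore has positive imaginary part, and
$$\operatorname{sign}\operatorname{Im}(P/\kappa)=\operatorname{sign}(1-\tau)\quad\text{on }C_j. \tag{10}$$
This has three consequences.

1. The only fixed point of $P$ on $C_j$ is $\kappa_j$. Hence the $\arg u_j$ are distinct.
2. We have $\tau\,d\arg P/d\tau=-\frac N2\operatorname{Im}(\kappa/P)$, and $0<\arg(P/\kappa)<\pi$ on the inner arc. So $\arg P$ increases strictly from $0$ to $\theta_j$ along that arc.
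3. By (8), $\frac N2\,d\log s=dP/(P-\kappa)$. So along any $\gamma_\theta$, the derivative $da/d\rho$ has the sign of $\operatorname{Im}(P/\kappa)$. Hence the first point of $\gamma_\theta$ on $C_j$, if there is one, lies on the inner arc or equals $\kappa_j$.

*Step 2: necessity.* Suppose $\gamma_\theta$ ends at $\kappa_j$. Then $\theta=\theta_j$, since $P(\kappa_j)=\kappa_j$. For each $i<j$ the curve has crossed $C_i$, and it first did so on the inner arc. Thus $\theta_j<\theta_i$ for all $i<j$.

*Step 3: sufficiency.* Assume $\theta_j<\theta_i$ for all $i<j$. For $0\le\theta\le\theta_j$, let $\kappa^\theta$ be the point of the closed inner arc of $C_j$ at which $\arg P=\theta$. Call $\theta$ *good* if $\gamma_\theta$ reaches $\kappa^\theta$.

The value $0$ is good. Goodness is an open condition on $[0,\theta_j)$, because the arc from $0$ to $\kappa^\theta$ then contains no nonzero critical point. For good $\theta>0$, that arc lies in $\{a\le\arg u_j\}$ by consequences 2 and 3.

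Let good values increase to $\theta\le\theta_j$. The corresponding arcs are equicontinuous, because the preimage under $P$ of a small disc has small components. A subsequence therefore converges to a lift joining $0$ to $\kappa^\theta$. This lift agrees with $\gamma_\theta$ up to its first nonzero critical point, if it has one. Such a point must be some $\kappa_i$ with $i\le j$ and $\theta_i=\theta$. This forces $i=j$ and $\kappa_i=\kappa^\theta$. So $\theta$ is good.

It follows that $\theta_j$ is good, that is, $\gamma_{\theta_j}$ is blocked. Finally, the numbers $\theta_j$ that are smaller than all their predecessors are exactly the values taken by $\vartheta_1,\dots,\vartheta_r$. ∎

## 4. Existence for type $\infty$

Assume $I^\circ\cap\Sigma_\infty=\emptyset$. By (5) we may assume $\operatorname{Re}\alpha\ge0$.

Choose $\varphi_0\in I^\circ\setminus\pi\mathbb Z$ and put $\Gamma_m=\gamma_{m\pi-\varphi_0}$ for $m\in\mathbb Z$. By Proposition 4 these are six curves from $0$ to $\infty$. They meet only at $0$, avoid $\pm1$, and satisfy $\Gamma_{m+3}=-\Gamma_m$.

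We first construct a solution for $|\varphi-\varphi_0|<\pi/2$. All estimates are uniform on compact subintervals. Below, $\sigma_1$ and $\sigma_3$ are the Pauli matrices.

### 4.1. The phase

By the implicit function theorem, the equation
$$x=\sum_{j=1}^nt_jc_j(-4b^2)^j-\frac\nu b \tag{11}$$
has a holomorphic solution $b(x)\sim v$. Introduce the spectral variables
$$\lambda=\zeta^2=k^2-b^2,\qquad k=b\kappa,\qquad w=\kappa^2,$$
with $\zeta\sim k$ at infinity. Let $G(k)$ be the polynomial part at $k=\infty$ of
$$\Theta=x\zeta-\sum_{j=1}^n\frac{4^jt_j}{2j+1}\,\zeta^{2j+1},$$
and put
$$S=G(k)+\frac\nu2\log\frac{b+k}{b-k}.$$
The logarithm vanishes at $k=0$ and is continued along the curves $\Gamma_m$. The function $S$ is odd in $k$.

Expanding $\zeta^{2j+1}$ gives $G'(0)=x-\sum t_jc_j(-4b^2)^j=-\nu/b$. Hence $S=O(k^3)$ at $0$.

Next, $G'$ is the polynomial part of $(x-\sum t_j(4\lambda)^j)\,k/\zeta$. Here $\lambda=-b^2s$ and $k/\zeta=(1-1/s)\sum_{i\ge0}c_is^{-i}$. So, coefficientwise in $\kappa$,
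$$G'(k)-G'(0)=(-4b^2)^n\kappa^2p(s)+O(b^{2n-2}).$$
By (7),
$$G(b\kappa)/z\to P(\kappa)\quad\text{coefficientwise}. \tag{12}$$

At fixed $\lambda$ we have $k_x=bb'/k$, and the logarithmic term of $S$ has $x$-derivative $\nu b'/k$. Thus $S_x$ is an odd Laurent polynomial in $k$ with polar part $b'(bG'(0)+\nu)/k=0$. At infinity it equals $\zeta+O(1/\zeta)$. Therefore
$$\partial_xS\big|_\lambda=k. \tag{13}$$

### 4.2. The Riemann–Hilbert problem

Let $H=\begin{pmatrix}1&1\\1&-1\end{pmatrix}$. The Airy system $\partial_\eta\mathcal A=\begin{pmatrix}0&1\\\eta&0\end{pmatrix}\mathcal A$ has unique entire solutions $\mathcal A_m$ with
$$\mathcal A_m(\eta)=\eta^{-\sigma_3/4}H\big(1+O(\eta^{-3/2})\big)e^{\frac23\eta^{3/2}\sigma_3},\qquad \tfrac{(2m-1)\pi}3<\arg\eta<\tfrac{(2m+3)\pi}3 .$$
They satisfy $\mathcal A_{m+3}=-i\mathcal A_m\sigma_1$. The constant matrix $T_m=\mathcal A_{m-1}^{-1}\mathcal A_m$ is unipotent. It is lower triangular for even $m$ and upper triangular for odd $m$.

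On a small fixed disc $|\kappa|\le\delta$, the function $\eta=(3S/2)^{2/3}$ is holomorphic in $w$, and $\eta/w\neq0$. Choose the branch with $\arg(\eta/w)$ close to $2\varphi/3$. Define
$$Z_\infty=\begin{pmatrix}1&1\\\kappa&-\kappa\end{pmatrix},\qquad Z_0=\kappa^{1/2}(\eta/w)^{\sigma_3/4}\mathcal A_m(\eta)e^{-S\sigma_3}\quad\text{between }\Gamma_m\text{ and }\Gamma_{m+1}.$$
Both matrices have determinant $-2\kappa$. Both are multiplied on the right by $\sigma_1$ under $\kappa\mapsto-\kappa$.

We seek $Z(\kappa)$, holomorphic off $\bigcup\Gamma_m$, such that:

- $Z(-\kappa)=Z(\kappa)\sigma_1$;
- $Z_+=Z_-e^{S\sigma_3}T_me^{-S\sigma_3}$ on $\Gamma_m$, where $+$ is the counterclockwise side;
- $ZZ_0^{-1}$ is holomorphic near $0$, and $ZZ_\infty^{-1}\to1$ at infinity.

Put $E=ZZ_0^{-1}$ inside the disc and $E=ZZ_\infty^{-1}$ outside. Then $E$ is even. So the problem is equivalent to one for $E(w)$, normalised at infinity, on a fixed contour consisting of a circle and three tails.

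On the circle between $\Gamma_m$ and $\Gamma_{m+1}$, (12) shows that $\arg S$ lies within $o(1)$ of $[m\pi,(m+1)\pi]+\varphi-\varphi_0$. The Airy asymptotics therefore apply, and the jump of $E$ is $1+O(1/z)$.

On the tail of $\Gamma_m$ we have
$$(-1)^m\operatorname{Re}(zP)=|zP|\cos(\varphi-\varphi_0)\ge c|z||\kappa|^N.$$
By (12) and the triangularity of $T_m$, the jump there is $1+O(e^{-c'|z||\kappa|^N})$.

The jumps are piecewise analytic, unimodular, and consistent at the intersection points. By the standard small-norm theorem [FIKN, Ch. 8], for large $|z|$ there is a unique solution, given by a Neumann series. It is holomorphic in $x$ and satisfies $\det E=1$ and $E=1+O(1/z)$. At infinity it has a termwise differentiable expansion
$$E\sim1+E_1/w+E_2/w^2+\cdots,\qquad E_1=O(1/z).$$

### 4.3. Recovering the equation

Set $\Psi=\operatorname{diag}(1,b)\,k^{-1/2}Ze^{S\sigma_3}$, regarded as a function of $(x,\lambda)$. Its determinant is $-2$. All its determinations differ by right factors independent of $x$ and $\lambda$. Near $k=0$ each determination is holomorphic in $(x,\lambda)$. Near $k=-b$ it is a holomorphic invertible matrix times $\lambda^{\nu\sigma_3/2}$.

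Hence $\Psi_x\Psi^{-1}$ is entire in $\lambda$, and $\Psi_\lambda\Psi^{-1}$ has at most a simple pole, at $\lambda=0$. Both grow polynomially. By (13) and the expansion of $E$,
$$\Psi_x\Psi^{-1}=\begin{pmatrix}\chi&1\\\lambda+*&-\chi\end{pmatrix},\qquad \chi=b\,(E_1)_{12}=O(b/z),$$
where $*$ is independent of $\lambda$.

Multiply $\Psi$ on the left by $\begin{pmatrix}1&0\\\chi&1\end{pmatrix}$. Its rows become $(\psi_+,\psi_-)$ and $(\psi_+',\psi_-')$, where $\psi_\pm''=(\lambda-U)\psi_\pm$ for a holomorphic function $U(x)$.

For this new $\Psi$, let $A=\Psi_\lambda\Psi^{-1}$ and $B=A_{12}$. The matrix $A$ is traceless, and equality of mixed derivatives gives $A_{11}=-B'/2$.

The function $g=\zeta\psi_+\psi_-$ has an expansion $1+O(1/\lambda)$ in powers of $1/\lambda$. It satisfies (3), because the Wronskian of $\psi_+$ and $\psi_-$ is $-2$. Hence $g\sim2\sum L_j[U](4\lambda)^{-j}$. Moreover
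$$B=\tfrac12\psi_+\psi_-\,\partial_\lambda\log(\psi_+/\psi_-)=g\,\Theta_\lambda/\zeta+O(\lambda^{-2}).$$
Since $\lambda B$ is a polynomial, it follows that
$$B=-\frac F\lambda,\qquad F=\sum_{j=1}^nt_j\sum_{i=0}^jL_i[U](4\lambda)^{j-i}-\frac x2,\qquad F|_{\lambda=0}=R. \tag{14}$$

Let $\psi(x)=\lim_{k\to-b}\lambda^{-\nu/2}\psi_+$. Since $E(1)=1+O(1/z)$, the function $\psi$ does not vanish, and
$$V:=-\psi'/\psi=b\,(1+O(1/z)).$$
From $\psi''=-U\psi$ we get $U=V'-V^2$.

The vector $(\psi,\psi')^T$ is an eigenvector of $\operatorname{Res}_{\lambda=0}A$ with eigenvalue $\nu/2$. The first component of this relation is $\frac12R'\psi-R\psi'=\frac\nu2\psi$, which is (2). So $V$ is a pole-free solution of type $\infty$ for $|\varphi-\varphi_0|<\pi/2$.

### 4.4. Varying $\varphi_0$

As $\varphi_0$ moves in $I^\circ$, the curves $\Gamma_m$ are never blocked, so they move continuously. Suppose they do not cross $\pm1$. Then the jump matrices are holomorphic in the thin regions swept out by a small change of $\varphi_0$, and they tend rapidly to $1$ at infinity there. Multiplying $Z$ in those regions by the jump matrices or their inverses gives the solution of the new problem. This does not change $\psi$, and so it does not change $V$.

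By Proposition 4 and the definition of $\Sigma'$, a crossing of $\pm1$ occurs only if $\nu\in\{0,1,2,\dots\}$ and $\varphi_0$ passes through $2\pi\mathbb Z$. In that case the curve crossing $1$ has even index. Its jump entry is a constant multiple of
$$e^{-2S}=e^{-2G}\Big(\frac{1-\kappa}{1+\kappa}\Big)^\nu,$$
which is holomorphic at $1$. The curve crossing $-1$ has odd index. Its jump is holomorphic at $-1$ and upper triangular, so it leaves the first column of $Z$ unchanged. The same deformation therefore applies, and $\psi$ is again unchanged.

The intervals $|\varphi-\varphi_0|<\pi/2$ cover $I$. So the local solutions glue to a solution that is pole-free on $I$. ∎

## 5. Necessity

Let $V$ be a solution of either type that is pole-free on $I$. Define $B$ by (14), and consider the Lax pair
$$\Psi_x=\begin{pmatrix}0&1\\\lambda-U&0\end{pmatrix}\Psi,\qquad
\Psi_\lambda=\begin{pmatrix}-B'/2&B\\(\lambda-U)B-B''/2&B'/2\end{pmatrix}\Psi. \tag{15}$$
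By the Lenard recursion, its compatibility condition is $R'''+4UR'+2U'R=0$. This holds by (2) and (4).

By (2), the residue at $\lambda=0$ has eigenvector $(1,-V)^T$ with eigenvalue $\nu/2$. The monodromy about $\lambda=0$ therefore has trace
$$2\cos\pi\nu=2\sin\pi\alpha. \tag{16}$$

### 5.1. Stable lines

For a vector solution $\Psi$ of (15), put $\lambda=v^2(\kappa^2-\varepsilon)$ and $Y=\operatorname{diag}(1,1/v)\Psi$. Let $D=\mathbb C\setminus\{0,\pm\varepsilon\}$.

The following estimates hold as $|z|\to\infty$, locally uniformly for $(\varphi,\kappa)\in I\times D$. We have $U=-\varepsilon v^2+o(v^2)$, and (14) gives
$$B=\frac{zP'(\kappa)}{2v^3\kappa^2}+o(v^{2n-2}),\qquad B'=o(v^{2n-1}),\qquad B''=o(v^{2n}).$$
Also $dx=dz/v$ and $d\lambda=2v^2\kappa\,d\kappa+2\lambda\,dz/(Nz)$. Substituting into (15) and using (8), we obtain
$$\partial_zY=\big(P(\kappa)J+o(1)\big)Y,\qquad \partial_\kappa Y=O(z)\,Y,\qquad J=\begin{pmatrix}0&1/\kappa\\\kappa&0\end{pmatrix}. \tag{17}$$

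The eigenvalues of $J$ are $\pm1$. By Perron's theorem, each nonzero local solution has a growth rate
$$h_Y(\varphi,\kappa)=\lim_{\rho\to\infty}\rho^{-1}\log|Y(\rho e^{i\varphi},\kappa)|\in\{\pm\operatorname{Re}(e^{i\varphi}P(\kappa))\}.$$
By (17), the functions under the limit are locally Lipschitz in $(\varphi,\kappa)$, uniformly in $\rho$. They are also subharmonic in $\kappa$. So $h_Y$ is continuous, and subharmonic in $\kappa$.

Call $Y$ *stable* at $(\varphi,\kappa)$ if $h_Y(\varphi,\kappa)<0$. Where $\operatorname{Re}(e^{i\varphi}P)\ne0$, the stable solutions together with $0$ form a line. Continuity of $h_Y$ gives the following principle.

> **(S)** A stable solution remains stable when it is continued along any path in $I\times D$ on which $\operatorname{Re}(e^{i\varphi}P(\kappa))\neq0$.

Take a small punctured neighbourhood of $\kappa=0$ bounded by a level curve of $|P|$. On its universal cover use the coordinates $|P|$ and $\theta=\arg P$, with $\theta$ normalised as for $\gamma_\theta$. The solutions over this cover form a two-dimensional space. For each $m\in\mathbb Z$, the set
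$$\{\varphi\in I,\ |\varphi+\theta-m\pi|<\pi/2\}$$
is connected. By (S) it carries a single stable line $\ell_m$.

**Lemma 5.** *For every $m$, $\ell_m\neq\ell_{m+1}$.*

*Proof.* Otherwise some $Y$ has $h_Y=-|\operatorname{Re}(e^{i\varphi}P)|$ near a point where $\varphi+\theta=(m+\frac12)\pi$. This is a nonconstant subharmonic function of $\kappa$ with an interior maximum, which is impossible. ∎

**Lemma 6.** *If $\ell_{m-1}=\ell_{m+1}$ for some $m$, then $V$ is of type $0$ and $\alpha\in\mathbb Z$.*

*Proof.* For type $\infty$, the point $\kappa=0$ corresponds to a regular point of (15). So solutions are even in $\kappa$ near $0$, and $\ell_{j+3}=\ell_j$ for all $j$. Then $\ell_{m+1}=\ell_{m-1}=\ell_{m+2}$, contradicting Lemma 5.

For type $0$, the shift $\theta\mapsto\theta+\pi$ is one circuit of $\lambda$ about $0$. The monodromy therefore maps each $\ell_{j+1}$ to $\ell_j$. So it interchanges the distinct lines $\ell_m$ and $\ell_{m+1}$, and its trace is zero. By (16), $\alpha\in\mathbb Z$. ∎

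### 5.2. Identifying two lines

**Lemma 7.** *Let $\varphi_*\in I^\circ$ and $\varphi_*+\theta=m\pi$. Then $\ell_{m-1}=\ell_{m+1}$ in each of the following cases:*

(A) *$\gamma_\theta$ is blocked;*

(B) *$V$ is of type $\infty$, $\theta=0$, $m$ is odd, and $\nu\notin\{-1,-2,\dots\}$.*

*Proof.* Choose $0<\delta<\pi/4$ such that $\varphi^\pm=\varphi_*\pm(\frac\pi2+\delta)$ lie in $I$. Let $\kappa_0$ be a point of $\gamma_\theta$ near $0$. The stable line at $(\varphi^\pm,\kappa_0)$ is $\ell_{m\pm1}$.

(A) At the critical point where $\gamma_\theta$ ends, there is another arc along which $e^{-i\theta}P$ is positive and decreases. Follow it until $P=0$, choosing any descending continuation at further critical points.

This arc cannot meet $\gamma_\theta$ again, not even at $0$. Otherwise the nonconstant harmonic function $\operatorname{Im}(e^{-i\theta}P)$ would vanish on a Jordan curve. So it ends at a zero $\kappa'\ne0$ of $P$, and this zero is simple.

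Let $\beta$ be the resulting path from $\kappa_0$ to a point near $\kappa'$. If it meets $\pm\varepsilon$, insert a small detour on which $|\arg P-\theta|<\delta$. Now move in $I\times D$ in three stages.

1. Follow $\beta$ with $\varphi=\varphi^+$.
2. Go once counterclockwise around $\kappa'$ on a level curve of $|P|$, so that $\arg P$ increases by $2\pi$. At the same time decrease $\varphi$ from $\varphi^+$ to $\varphi^-$, linearly in $\arg P$.
3. Return along $\beta$ with $\varphi=\varphi^-$.

In stage 2, $\varphi+\arg P$ runs from $(m+\frac12)\pi+\delta$ to $(m+\frac32)\pi-\delta$. So $\operatorname{Re}(e^{i\varphi}P)\neq0$ during all three stages. The loop traced by $\kappa$ is contractible in $D$, so every solution returns to itself. By (S), $\ell_{m+1}=\ell_{m-1}$.

(B) Let $\psi=\exp(-\int V\,dx)=e^{-z+o(z)}$. Since $j(j+\nu)\ne0$ for $j\ge1$, the $\lambda$-equation in (15) has a unique Frobenius solution
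$$\Psi_*=\lambda^{\nu/2}\big((\psi,\psi')^T+O(\lambda)\big).$$
It also solves the $x$-equation. Indeed, its defect in that equation is a Frobenius solution of the $\lambda$-equation with leading coefficient zero.

We estimate the corresponding $Y_*$. By Theorem 1(a), $R$ has a termwise differentiable expansion in powers of $1/v$, and (2) forces $R=O(1/v)$. In the variable $s=1-\kappa^2$, the $\lambda$-equation therefore reads
$$s\,\partial_sY=\Big(M_0+\sum_{i=1}^{n+1}M_is^i\Big)Y,\qquad M_0=O(1),\quad M_i=O(z).$$
The eigenvalues of $M_0$ are $\pm\nu/2$, so $\|(j+\frac\nu2-M_0)^{-1}\|\le C/j$ for $j\ge1$.

Write $Y_*=s^{\nu/2}\sum y_js^j$. The recursion gives $j|y_j|\le C|z|\sum_{i=1}^{n+1}|y_{j-i}|$. By the method of majorants,
$$\sum|y_j||s|^j\le|y_0|\,e^{C'|z||s|}\qquad(|s|\le1).$$
Since $|y_0|=e^{-\operatorname{Re}z+o(|z|)}$, we obtain
$$h_{Y_*}(\varphi^\pm,\kappa)\le-\cos\varphi^\pm+C'|1-\kappa^2|.$$

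As $m$ is odd, $\cos\varphi^\pm>0$. So $Y_*$ is stable at both points $(\varphi^\pm,\kappa)$ when $\kappa<1$ is close to $1$. Since $P>0$ on $(0,1)$, principle (S) shows that $Y_*$ is stable at both points $(\varphi^\pm,\kappa_0)$. Thus it spans both $\ell_{m-1}$ and $\ell_{m+1}$. ∎

**End of the proof of Theorem 1.** Suppose $\varphi_*\in I^\circ\cap\Sigma$.

For type $0$, the curve $\gamma_{-\varphi_*}$ is blocked. Lemmas 7(A) and 6 give $\alpha\in\mathbb Z$, but then $\Sigma_0$ is empty.

For type $\infty$, Proposition 4 and the same two lemmas exclude $\varphi_*\in\pm\vartheta_j+\pi\mathbb Z$. For even $n$ they also exclude $\varphi_*\in\pi\mathbb Z$. Lemmas 7(B) and 6 exclude $\varphi_*\in\pi+2\pi\mathbb Z$ unless $\alpha\in\{-\frac12,-\frac32,\dots\}$. By (5), they exclude $\varphi_*\in2\pi\mathbb Z$ unless $\alpha\in\{\frac12,\frac32,\dots\}$. This covers all of $\Sigma_\infty$. ∎

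## 6. Consequences

**Proof of Corollary 2.** Part (i) follows from Theorem 1 and the rational solutions of §2.

(ii) For $n\ge2$, the set $\Sigma_\infty$ lies in $[-\theta_1,\theta_1]+\pi\mathbb Z$ and contains the endpoints of these intervals. Since $\theta_1<\pi/4$, its longest gap has length $\pi-2\theta_1$. This gap gives the opening $\Omega_n$, and solutions of type $\infty$ are not rational. Finally,
$$\Omega_n>3n\pi/N\ge(2n+2)\pi/N,$$
so by (i) no non-rational solution of type $0$ reaches this opening.

(iii) For $n=3$ one finds $\kappa_1^2=(5+i\sqrt5)/4$, which gives $\Omega_3$.

For the limit, we first locate the zeros $u_j$. By (9), in the upper half-plane
$$\Phi=nc_nu^n\int_0^1\frac{\tau^{n-1}\,d\tau}{(1-\tau u)^{1/2}},\qquad \frac{\Phi}{u\Phi'}=\int_0^1\tau^{n-1}\Big(\frac{1-u}{1-\tau u}\Big)^{1/2}d\tau .$$
The first integral has argument in $(0,\pi/2)$. So each zero of $q$ in the upper half-plane satisfies $\log\Phi=2\pi ij$ for some integer $j\ge1$, with
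$$2\pi j-\tfrac\pi2<n\arg u<2\pi j. \tag{18}$$
The second integral has positive real part. Thus $\log\Phi$, as a function of $\log u$ on a convex strip, has derivative with positive real part, and so it is injective. Each window (18) therefore contains at most one zero.

Comparing coefficients in (8) gives $P'=N\kappa^2\,{}_2F_1(1-n,1;\frac32;\kappa^2)$. Locally uniformly in $\xi$,
$${}_2F_1\big(1-n,1;\tfrac32;\xi/n\big)\longrightarrow\sum_{j\ge0}\frac{(-\xi)^j}{(3/2)_j}=e^{-\xi}\int_0^1e^{\xi\tau^2}d\tau .$$
The limit vanishes at $\xi_j=-\overline{\omega_j}^{\,2}$, where
$$\omega_1\approx1.45062+1.88094\,i,\qquad \omega_2\approx2.24466+2.61658\,i$$
are zeros of $\operatorname{erf}$ [DLMF, §7.13].

By Hurwitz's theorem, for $j=1,2$ there are zeros $u$ of $q$ with $n(1-1/u)\to\xi_j$, and hence $n\arg u\to\operatorname{Im}\xi_j$. The values $\operatorname{Im}\xi_1\approx5.457$ and $\operatorname{Im}\xi_2\approx11.747$ lie in the first and second windows (18). For large $n$ these zeros are therefore $u_1$ and $u_2$. Consequently
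$$\theta_1\to\tfrac\pi2-\arg\omega_1\approx0.657,\qquad \theta_2\to\tfrac\pi2-\arg\omega_2\approx0.709 .$$
This proves (iii).

(iv) For large $n$ we now have $\theta_1<\theta_2<\pi/4$. So the directions $\pm\theta_2+\pi\mathbb Z$ lie inside the longest gaps of $\Sigma_\infty$, although they are singular for the linearisation by (6). By uniqueness, the Borel sums on both sides of such a direction equal the tritronquée solution of that gap. ∎

The first Painlevé hierarchy consists of the equations
$$\sum_{j=1}^nt_jL_j[U]=\frac x2,\qquad n\ge2, \tag{19}$$
of order $2n-2$. We define $v$ and $\varphi$ as for type $\infty$.

**Theorem 8.** *A solution of (19) that is pole-free in a sector satisfies $U\sim-v^2$ there, for some branch of $v$. If $|I|>\pi$, such a solution exists on $I$ if and only if $I^\circ$ avoids $\{\pm\vartheta_1,\dots,\pm\vartheta_r\}+\pi\mathbb Z$ and, when $n$ is even, also $\pi\mathbb Z$. When it exists, it is unique.*

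*Proof.* In Lemma 3, replace $|V|$ by $|U|^{1/2}$ and rescale $U$ with weight two. This gives $U\sim-v^2$. The system for $U/v^2$ has eigenvalues $2\kappa$ with $p(1-\kappa^2)=0$. These are nonzero, so the uniqueness proof of §2 applies.

For existence, use §4 with $\nu=0$. Then $S=G$ is a polynomial, so the contours may cross $\pm1$ freely, and moving them does not change $\Psi_x\Psi^{-1}$ or $U$. The matrix $A$ has no pole, so (14) gives $R=0$, which is (19). Also $U=V'-V^2\sim-v^2$ on each of the intervals used there.

For necessity, the pair (15) is compatible because $R=0$. Equation (17), Lemma 5, the type $\infty$ case of Lemma 6, and Lemma 7(A) involve only $U$. Proposition 4 then gives the stated obstructions. ∎

For $n=3$, the two kinds of gap in Theorem 8 give the openings
$$\tfrac{12\pi}7-\tfrac67\arctan\tfrac1{\sqrt5}\qquad\text{and}\qquad\tfrac{6\pi}7+\tfrac67\arctan\tfrac1{\sqrt5}.$$
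These agree with the sectors found in [GKK].
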